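# Solvsolitons maximize the Ricci pinching functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp upper bound for $F=\mathrm{scal}^2/|\mathrm{Ric}|^2$ on homogeneous spaces of negative scalar curvature, with equality exactly at algebraic Ricci solitons. In particular, on every solvable Lie group admitting a non-flat solvsoliton, the global maxima of $F$ are precisely the solvsolitons. This answers a question of Lauret and Will. On a solvable group, the bound equals $\sup F$ if and only if the group is of real type. We also construct global maxima, on a group not of real type, that are not Ricci solitons, and local maxima that are not global.

## 1. Introduction

For a non-flat homogeneous metric $g$, the *Ricci pinching functional* is
$$F(g)=\frac{\mathrm{scal}^2}{|\mathrm{Ric}|^2}.$$
A left-invariant metric on a simply connected solvable Lie group $S$ is a *solvsoliton* if $\mathrm{Ric}=cI+D$ with $c\in\mathbb R$ and $D\in\mathrm{Der}(\mathfrak s)$. Lauret and Will [LW1, LW2] asked whether solvsolitons are global maxima of $F$ among the left-invariant metrics on $S$, and whether they are the only ones. See also [J2, Open Problem 5.14].

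To our knowledge, the previously known cases are the following.

* $S$ is nilpotent [LW0].
* $S$ is unimodular or almost abelian [LW1].
* The nilradical has codimension one [LW2, Theorem 1.1].
* The nilradical is abelian, and only metrics for which it has the same orthogonal complement as for the solvsoliton are compared [LW2, Theorem 1.2].

On general homogeneous spaces, Lafuente and Lauret [LL] and Böhm and Lafuente [BL1, §6] proved sharp estimates for a *modified* Ricci curvature. It agrees with $\mathrm{Ric}$ only when the transitive group is unimodular.

We remove all structural hypotheses.

**Theorem 1.** *Let $S$ be a simply connected solvable Lie group with a non-flat solvsoliton $g_0$. Then $F(g)\le F(g_0)$ for every non-flat left-invariant metric $g$ on $S$. Equality holds if and only if $g$ is a solvsoliton.*

This follows from an explicit inequality that does not require solvability. For an operator $A$ with complex eigenvalues $\lambda_j$, put $Q(A)=\sum_j(\operatorname{Re}\lambda_j)^2$. For a real Lie algebra $\mathfrak g$ define
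$$\tau(\mathfrak g)=\sup_{X\in\mathfrak g}\big(2\operatorname{tr}\operatorname{ad}X-Q(\operatorname{ad}X)\big)\in[0,\dim\mathfrak g].$$
This number vanishes exactly when $\mathfrak g$ is unimodular. Otherwise it is the supremum of $(\operatorname{tr}\operatorname{ad}X)^2/Q(\operatorname{ad}X)$.

Let $\mathfrak n$ be the nilradical of $\mathfrak g$. As in [LW1], put $q(\mathfrak n)=|\beta|^{-2}$, where $\beta$ labels the stratum of $\mathfrak n$ (see §2.3). Put $q(\mathfrak n)=0$ if $\mathfrak n$ is abelian.

Throughout, $G/K$ is an almost effective homogeneous space with $G$ connected and $K$ compact. Define
$$\Lambda(G/K)=\dim G/K-\dim\mathfrak n+q(\mathfrak n)+\tau(\mathfrak g).$$
An invariant metric is an *algebraic soliton* if, for some $c\in\mathbb R$, the operator $\mathrm{Ric}-cI$ on $\mathfrak g/\mathfrak k$ is induced by a derivation of $\mathfrak g$ preserving $\mathfrak k$.

**Theorem 2.** *Every $G$-invariant metric $g$ on $G/K$ with $\mathrm{scal}<0$ satisfies*
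$$F(g)\le\Lambda(G/K).$$
*Equality holds if and only if $g$ is an algebraic soliton.*

Non-flat left-invariant metrics on solvable groups have $\mathrm{scal}<0$ [Je], so Theorem 2 implies Theorem 1. The proof writes $\Lambda-F$ exactly as a sum of four nonnegative terms. It splits $\mathrm{Ric}$ orthogonally into the modified Ricci curvature and a mean curvature term. The known estimate controls the first part, $\tau$ controls the second, and solitons make both estimates sharp at once.

A solvable group is of *real type* if every $\operatorname{ad}X$ with purely imaginary spectrum is nilpotent.

**Theorem 3.** *Let $S$ be a non-abelian simply connected solvable Lie group. The supremum of $F$ over its non-flat left-invariant metrics equals $\Lambda(S)$ if and only if $S$ is of real type. Consequently, on a group of real type, $F$ attains its supremum if and only if a solvsoliton exists.*

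For unimodular groups of real type, this value of the supremum is in [LW1, Theorem 1.2].

On almost abelian groups, every global maximum is a solvsoliton and every local maximum is a Ricci soliton [LW1]. Neither statement extends to all solvable groups.

**Theorem 4.**

*(a) There is a six-dimensional unimodular solvable Lie group, not of real type, on which $F$ attains its supremum and no maximizer is a Ricci soliton.*

*(b) There is a six-dimensional unimodular solvable Lie group that admits a solvsoliton and on which $F$ has a local maximum that is not a Ricci soliton.*

*(c) There is a five-dimensional almost abelian Lie group with a Ricci soliton that is a local, but not a global, maximum of $F$.*

Part (a) shows that the assertion in [LW1, Theorem 1.2(v)] about a fixed unimodular group must be read with the real type hypothesis. Part (b) shows that "global" cannot be replaced by "local" in the characterization of solvsolitons. Part (c) answers a question left open in the introduction of [LW1]. Local maxima are meant in the non-strict sense, since $F$ is invariant under scaling and automorphisms.

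## 2. Preliminaries

We write $\langle A,B\rangle=\operatorname{tr}AB^t$ and $A^s=\frac12(A+A^t)$. Note that $\langle X,[A,A^t]\rangle=\langle[X,A],A\rangle$.

### 2.1. Linear algebra

Part (a) of the next lemma is Schur's inequality. Part (c) is a version of Henrici's bound on the departure from normality [H].

**Lemma 5.** *Let $A,A_1,\dots,A_r$ be real $m\times m$ matrices and let $C=\sum_i[A_i,A_i^t]$.*

*(a) $|A^s|^2\ge Q(A)$, with equality if and only if $A$ is normal.*

*(b) If $A$ commutes with every $A_i$, then $\langle[A,A^t],C\rangle=\sum_i|[A^t,A_i]|^2$.*

*(c) If the $A_i$ are simultaneously triangularizable over $\mathbb C$, there is a Hermitian matrix $W$ with eigenvalues $\frac{m+1}2-j$, $1\le j\le m$, such that*
$$\tfrac12\operatorname{tr}CW\ge\sum_i\big(|A_i^s|^2-Q(A_i)\big).$$

*Proof.* In a unitary basis in which $A=(a_{jk})$ is upper triangular,
$$|A^s|^2-Q(A)=\tfrac12\sum_{j<k}|a_{jk}|^2.$$
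This gives (a). If $W=\operatorname{diag}(\frac{m+1}2-j)$ in that basis, then $\operatorname{tr}([A,A^t]W)=\sum_{j<k}(k-j)|a_{jk}|^2$. Using one basis for all the $A_i$ gives (c). For (b), the Jacobi identity gives
$$\langle[[A,A^t],A_i],A_i\rangle=\langle[A,[A^t,A_i]],A_i\rangle=|[A^t,A_i]|^2.\qquad\square$$

### 2.2. Ricci curvature

The material here is standard; see [LL, §2]. The Killing form $B$ of $\mathfrak g$ is negative definite on $\mathfrak k$. Let $\mathfrak p$ be the $B$-orthogonal complement of $\mathfrak k$. Then $\mathfrak n\subset\ker B\subset\mathfrak p$.

An invariant metric is an $\operatorname{Ad}(K)$-invariant inner product on $\mathfrak p$. Write $\mathfrak p=\mathfrak a\oplus\mathfrak n$ orthogonally, and put $r=\dim\mathfrak a$ and $m=\dim\mathfrak n$. Thus $\Lambda=r+q+\tau$.

Let $\mu$ be the $\mathfrak p$-component of the bracket on $\mathfrak p$. The natural action of $\mathrm{GL}(\mathfrak p)$ on brackets has derivative
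$$\pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).$$
We use the norm $|\mu|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, with $(e_i)$ orthonormal. Then $\pi(A)^t=\pi(A^t)$. Define a symmetric operator $M$ and a vector $H\in\mathfrak a$ by
$$\langle M,A\rangle=\tfrac14\langle\pi(A)\mu,\mu\rangle,\qquad \langle H,X\rangle=\operatorname{tr}\operatorname{ad}X\quad(X\in\mathfrak p).$$
The operator $M$ commutes with every symmetric derivation $D$ of $\mu$, because $\langle[\pi(D),\pi(A)]\mu,\mu\rangle=0$ for all $A$. The vector $H$ is fixed by $\operatorname{Ad}(K)$, so $[\mathfrak k,H]=0$.

Let $\mathcal D$ be the space of derivations of $\mathfrak g$ preserving $\mathfrak k$. It contains $\operatorname{ad}H$. Every $D\in\mathcal D$ is skew for $B$, so it preserves $\mathfrak p$; write $D_{\mathfrak p}$ for the restriction. The Ricci operator is
$$\mathrm{Ric}=R-P,\qquad R=M-\tfrac12B_{\mathfrak p},\qquad P=(\operatorname{ad}_{\mathfrak p}H)^s,$$
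where $B_{\mathfrak p}$ is the operator representing $B$ on $\mathfrak p$. The operator $R$ is the modified Ricci curvature.

For $D\in\mathcal D$ we have
$$\langle R,D_{\mathfrak p}\rangle=0,\qquad \operatorname{tr}D_{\mathfrak p}=\operatorname{tr}D|_{\mathfrak n}.\tag{1}$$
The first identity holds because $\pi(D_{\mathfrak p})\mu=0$ and $D$ is $B$-skew. For the second, $D$ is traceless on $\mathfrak k$, maps the radical into $\mathfrak n$, and is traceless on the semisimple quotient of $\mathfrak g$. Taking $D=\operatorname{ad}H$ gives
$$|\mathrm{Ric}|^2=|R|^2+|P|^2,\qquad \mathrm{scal}=\operatorname{tr}R-|H|^2.\tag{2}$$

If $X\in\mathfrak p$ and $[\mathfrak k,X]=0$, then $B(X,X)=\operatorname{tr}(\operatorname{ad}_{\mathfrak p}X)^2$. Hence
$$\langle RX,X\rangle=-|(\operatorname{ad}_{\mathfrak p}X)^s|^2+\tfrac14\sum_{i,j}\langle\mu(e_i,e_j),X\rangle^2.\tag{3}$$
For $X=H$ the sum vanishes, since $\operatorname{tr}\operatorname{ad}$ vanishes on $[\mathfrak g,\mathfrak g]+\mathfrak k$.

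Let $\nu$ be the bracket of $\mathfrak n$, and let $\mathrm{Ric}_\nu$ be its Ricci operator, so that $\langle\mathrm{Ric}_\nu,A\rangle=\frac14\langle\pi(A)\nu,\nu\rangle$. For an orthonormal basis $(Y_i)$ of $\mathfrak a$, put
$$\theta(X)=\operatorname{ad}X|_{\mathfrak n},\qquad A_i=\theta(Y_i),\qquad C=\sum_i[A_i,A_i^t],\qquad v_{ij}=[Y_i,Y_j]_{\mathfrak n}.$$
By the definition of $M$, the $\mathfrak n\times\mathfrak n$ block of $R$ is
$$R_{\mathfrak n}=\mathrm{Ric}_\nu+\tfrac12C+\tfrac14\sum_{i,j}v_{ij}v_{ij}^t.\tag{4}$$
Since $\pi(A_i)\nu=0$,
$$\langle\mathrm{Ric}_\nu,C\rangle=\tfrac14\sum_i|\pi(A_i^t)\nu|^2\ge0.\tag{5}$$

For a solvable group with $K$ trivial, $[\mathfrak s,\mathfrak s]\subset\mathfrak n$, and (3) becomes
$$\langle RY,Y\rangle=-|\theta(Y)^s|^2-\tfrac12\sum_j|[Y,Y_j]|^2\qquad(Y\in\mathfrak a).\tag{6}$$
In this case (4)–(6) remain valid when $\mathfrak n$ is any nilpotent ideal containing $[\mathfrak s,\mathfrak s]$.

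### 2.3. The beta operator

We use the following results of Lauret [L1, §2], based on the Kirwan–Ness stratification. A non-abelian nilpotent metric Lie algebra $(\mathfrak n,\nu)$ has an associated symmetric operator $\beta$ of trace $-1$, whose spectrum does not depend on the inner product. Put $E=I_{\mathfrak n}+\beta/|\beta|^2$. If $\mathfrak n$ is abelian, put $E=I_{\mathfrak n}$. Then the following hold.

* **(E1)** $E$ is positive definite, and $\operatorname{tr}E=|E|^2=m-q$.
* **(E2)** $\nu$ lies in the sum of the eigenspaces of $\pi(E)$ with nonnegative eigenvalues.
* **(E3)** Every $D\in\mathrm{Der}(\mathfrak n)$ lies in the sum of the eigenspaces of $[E,\cdot]$ with nonnegative eigenvalues, and $\operatorname{tr}ED=\operatorname{tr}D$.
* **(E4)** Let $\nu_0=\lim_{t\to\infty}e^{-tE}\cdot\nu$. Let $L\subset\mathrm{GL}(\mathfrak n)$ be the connected subgroup with Lie algebra $\mathfrak l=\{A:[A,E]=0,\ \langle A,E-I_{\mathfrak n}\rangle=0\}$. If $\nu\ne0$, then $0\notin\overline{L\cdot\nu_0}$.

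Extend $E$ by zero on $\mathfrak u:=\mathfrak k\oplus\mathfrak a$. With $I$ the identity of $\mathfrak p$, (E1) gives
$$\operatorname{tr}(I-E)=|I-E|^2=r+q.\tag{7}$$
The next lemma comes from [L1, L2, LL].

**Lemma 6.** *We have*
$$\langle R,E\rangle=\tfrac14\langle\pi(E)\nu,\nu\rangle+\tfrac12\langle C,E\rangle+\tfrac14\sum_{i,j}\langle Ev_{ij},v_{ij}\rangle,$$
*and all three terms are nonnegative. If $\langle R,E\rangle=0$, then $\mathfrak u$ is a subalgebra and $E\in\mathcal D$.*

*Proof.* The formula follows from (4). The signs follow from (E1)–(E3), since $\langle C,E\rangle=\sum_i\langle[E,A_i],A_i\rangle$.

If all three terms vanish, then $E\in\mathrm{Der}(\mathfrak n)$, $[E,A_i]=0$ and $v_{ij}=0$. The last condition says that $\mathfrak u$ is a subalgebra. For $Z\in\mathfrak k$ the derivation $\theta(Z)$ is skew, so $\langle[E,\theta(Z)],\theta(Z)\rangle=0$. By (E3), $[E,\theta(Z)]=0$. Hence $E$ is a derivation of $\mathfrak g=\mathfrak u\ltimes\mathfrak n$. $\square$

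## 3. Proof of Theorem 2

Since $\mathrm{scal}<0$, we can scale the metric so that $|\mathrm{Ric}|^2=-\mathrm{scal}$. Call such a metric *normalized*.

**Proposition 7.** *For a normalized metric,*
$$\begin{aligned}\Lambda-F={}&|R+I-E|^2+2\langle R,E\rangle\\&+\big(|P|^2-Q(\operatorname{ad}H)\big)+\big(\tau-2\operatorname{tr}\operatorname{ad}H+Q(\operatorname{ad}H)\big).\end{aligned}\tag{8}$$
*Each of the four terms is nonnegative.*

*Proof.* By the normalization and (2),
$$F=-2\,\mathrm{scal}-|\mathrm{Ric}|^2=\big(-2\operatorname{tr}R-|R|^2\big)+\big(2|H|^2-|P|^2\big).$$
By (7),
$$|R+I-E|^2+2\langle R,E\rangle=|R|^2+2\operatorname{tr}R+r+q.$$
Since $\operatorname{tr}\operatorname{ad}H=|H|^2$, these two identities give (8).

The second term is nonnegative by Lemma 6. The third is nonnegative by Lemma 5(a), because $\operatorname{ad}H=0_{\mathfrak k}\oplus\operatorname{ad}_{\mathfrak p}H$. The fourth is nonnegative by the definition of $\tau$. $\square$

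Thus $F\le\Lambda$. It remains to identify the equality case.

### Equality implies that the metric is a soliton

Suppose that $F=\Lambda$. Then $R=-I+E$, $E\in\mathcal D$, and $\operatorname{ad}_{\mathfrak p}H$ is normal.

In particular, $\operatorname{ad}H$ is semisimple, and its eigenspaces grade $\mathfrak g_{\mathbb C}$. The operator acting by $\operatorname{Re}\lambda$ on the $\lambda$-eigenspace is therefore a derivation. By normality, this operator is $0_{\mathfrak k}\oplus P$. Hence $\mathrm{Ric}=-I+(E-P)$ exhibits $g$ as an algebraic soliton.

### Solitons attain equality

The argument recovers along the way some of the structure theory of [L2, LL, J1].

Let $g$ be normalized, with $\mathrm{Ric}=cI+D_{\mathfrak p}$ and $D\in\mathcal D$. Put $D'=D+\operatorname{ad}H\in\mathcal D$ and $T=(D'_{\mathfrak p})^s$. Then $R=cI+T$.

*Step 1: $c=-1$ and $|P|^2=|H|^2$.* By (1), $|R|^2=c\operatorname{tr}R$. Moreover,
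$$\langle TH,H\rangle=\operatorname{tr}\operatorname{ad}(D'H)=\operatorname{tr}[D',\operatorname{ad}H]=0.$$
So (3) gives $|P|^2=-c|H|^2$. By (2), $|\mathrm{Ric}|^2=c\,\mathrm{scal}$, and therefore $c=-1$.

*Step 2: the first two terms of (8) vanish.* By (1) and (E3),
$$|T|^2=\operatorname{tr}T=\operatorname{tr}D'|_{\mathfrak n}=\langle T,E\rangle.$$
Since $R=T-I$ and $|E|^2=\operatorname{tr}E$, it follows that
$$|T-E|^2+\langle R,E\rangle=|T|^2-\langle T,E\rangle=0.$$
Both summands are nonnegative, so $R=E-I$ and $\langle R,E\rangle=0$. Identity (8) now reads $\Lambda-F=\tau-|H|^2$. It suffices to prove that $\tau\le|H|^2$.

*Step 3: the centre of $\mathfrak u$.* By Lemma 6, $\mathfrak u$ is a subalgebra. It is isomorphic to $\mathfrak g/\mathfrak n$ and hence reductive. Write $\mathfrak u=\mathfrak z\oplus[\mathfrak u,\mathfrak u]$, with $\mathfrak z$ its centre.

Equation (4) gives $\mathrm{Ric}_\nu+\frac12C=E-I_{\mathfrak n}$. Take the inner product with $C$. Since $\langle C,E\rangle=0=\operatorname{tr}C$, inequality (5) gives $C=0$.

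Let $Z=Z_{\mathfrak k}+Z_{\mathfrak a}\in\mathfrak z$. By Lemma 5(b), $\theta(Z)^t$ commutes with every $A_i$. It also commutes with the skew operators in $\theta(\mathfrak k)$, because $\theta(Z)$ does. So it commutes with all of $\theta(\mathfrak u)$, and $\theta(Z)$ is normal.

We have $[\mathfrak k,Z_{\mathfrak a}]=0$. Since $\operatorname{ad}_{\mathfrak p}Z_{\mathfrak k}$ is skew, $(\operatorname{ad}_{\mathfrak p}Z_{\mathfrak a})^s=0_{\mathfrak a}\oplus\theta(Z)^s$. Applying (3) to $Z_{\mathfrak a}$ gives
$$Q(\operatorname{ad}Z)=|\theta(Z)^s|^2\ge-\langle RZ_{\mathfrak a},Z_{\mathfrak a}\rangle=|Z_{\mathfrak a}|^2.\tag{9}$$

*Step 4: $\tau\le|H|^2$.* The ideal $\mathfrak n$ acts trivially on the quotients of the filtration $\mathfrak g\supset\mathfrak n\supset[\mathfrak n,\mathfrak n]\supset\cdots$ given by its lower central series. So the eigenvalues of $\operatorname{ad}X$ depend only on $X$ modulo $\mathfrak n$. We may therefore take $X=Z+X'$ with $Z\in\mathfrak z$ and $X'\in[\mathfrak u,\mathfrak u]$.

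Each eigenspace of $\operatorname{ad}Z$ in $\mathfrak g_{\mathbb C}$ is a $\mathfrak u$-module, so $\operatorname{ad}X'$ is traceless on it. Hence
$$\operatorname{tr}\operatorname{ad}X=\operatorname{tr}\operatorname{ad}Z,\qquad Q(\operatorname{ad}X)=Q(\operatorname{ad}Z)+Q(\operatorname{ad}X').$$
By (9),
$$2\operatorname{tr}\operatorname{ad}X-Q(\operatorname{ad}X)\le2\langle H,Z_{\mathfrak a}\rangle-|Z_{\mathfrak a}|^2\le|H|^2.$$
This proves Theorem 2, and with it Theorem 1. $\square$

## 4. Proof of Theorem 3

By Lie's theorem, $Y\mapsto Q(\operatorname{ad}Y)=Q(\theta(Y))$ is a positive semidefinite quadratic form on $\mathfrak a\cong\mathfrak s/\mathfrak n$. It is positive definite exactly when $S$ is of real type.

### Real type implies $\sup F=\Lambda$

Fix an inner product on $\mathfrak s$. Varying the metric is equivalent to varying the bracket in the orbit $\mathrm{GL}(\mathfrak s)\cdot\mu$. Since $F$ is continuous at non-flat brackets, it suffices to find a non-flat bracket in the closure of this orbit with $F=\Lambda(S)$. We use a minimal vector argument, in the spirit of [RS].

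By (E1)–(E3), the limit $\mu_0=\lim_{t\to\infty}e^{-tE}\cdot\mu$ exists. It vanishes on $\mathfrak a\times\mathfrak a$, restricts to $\nu_0$ on $\mathfrak n$, and has $E$ as a derivation.

Let $L$ act trivially on $\mathfrak a$, and choose $\mu'$ of minimal norm in $\overline{L\cdot\mu_0}$. Denote its data by primes. The bracket $\mu'$ is a semidirect product of the abelian algebra $\mathfrak a$ with a nilpotent algebra $(\mathfrak n,\nu')$, and it has the following properties.

* $E$ is a derivation of $\mu'$, so $M'$ commutes with $E$. Thus $R'$ preserves $\mathfrak a$ and $\mathfrak n$, and $[R'_{\mathfrak n},E]=0$.
* $\theta'(Y)$ has the same eigenvalues as $\theta(Y)$ for $Y\in\mathfrak a$, being a limit of conjugates of it.
* If $\nu\ne0$, then $\nu'\ne0$, by (E4).

Minimality gives $R'_{\mathfrak n}\perp\mathfrak l$. Therefore
$$\mathrm{Ric}_{\nu'}+\tfrac12C'=\kappa(E-I_{\mathfrak n})$$
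for some $\kappa\in\mathbb R$. Since the $A_i'$ commute with $E$, we have $\langle C',E-I_{\mathfrak n}\rangle=0$. Taking the inner product with $C'$ and using (5) gives $C'=0$. By Lemma 5(b), every $\theta'(Y)$ with $Y\in\mathfrak a$ is normal.

If $\nu\ne0$, taking traces gives $\kappa q=\frac14|\nu'|^2>0$. Acting by a scalar on $\mathfrak n$ rescales $\nu'$ and fixes $\theta'|_{\mathfrak a}$. So we can arrange that $\mathrm{Ric}_{\nu'}=E-I_{\mathfrak n}$. If $\nu=0$, this holds trivially.

Since $S$ is of real type, we can then act by $\mathrm{GL}(\mathfrak a)$ to arrange that
$$|\theta'(Y)^s|^2=Q(\theta'(Y))=|Y|^2\qquad(Y\in\mathfrak a).$$
The operators $\theta'(Y)$ remain normal, and $E$ remains a derivation. By (4) and (6), $R'=E-I$.

The eigenvalue data defining $\tau$ have changed only by a linear substitution on $\mathfrak a$. Hence
$$\tau(\mathfrak s)=\sup_{Y\in\mathfrak a}\big(2\langle H',Y\rangle-|Y|^2\big)=|H'|^2=|P'|^2.$$
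By (2) and (7), $|\mathrm{Ric}'|^2=-\mathrm{scal}'=r+q+\tau>0$. So the resulting bracket has $F=\Lambda(S)$.

### $\sup F=\Lambda$ implies real type

Take a sequence of normalized metrics with $F\to\Lambda$. All four terms of (8) tend to zero, and the spectrum of $E$ is fixed. By Lemma 6 and (4),
$$v_{ij}\to0,\qquad\langle C,E\rangle\to0,\qquad\big|\mathrm{Ric}_\nu+\tfrac12C-E+I_{\mathfrak n}\big|\to0.$$
Taking the inner product with $C$ and using (5), we get $\frac12|C|^2\le o(1)|C|+o(1)$. Hence $|C|\to0$. By Lie's theorem and Lemma 5(a),(c), $|A_i^s|^2-Q(A_i)\to0$ for each $i$.

Suppose that $S$ is not of real type. For each metric, choose the basis $(Y_i)$ so that $Q(A_1)=0$. Then (6) gives $\langle RY_1,Y_1\rangle\to0$. But $|R+I-E|\to0$ forces $\langle RY_1,Y_1\rangle\to-1$, a contradiction.

The last sentence of Theorem 3 now follows from Theorem 2. $\square$

## 5. Proof of Theorem 4

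Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $e_{jk}$ denote the matrix units.

### 5.1. The groups for (a) and (b)

For $\varepsilon\ge0$ and $\delta\in\mathbb R$, put
$$\Xi=\operatorname{diag}(1,\,1,\,1+\varepsilon,\,-3-\varepsilon),\qquad\Theta_\delta=J\oplus\operatorname{diag}(\delta,-\delta).$$
Let $\mathfrak s_\delta=\operatorname{span}(\xi,\eta)\ltimes\mathbb R^4$, where $[\xi,\eta]=0$ and $\xi,\eta$ act by $\Xi,\Theta_\delta$. This algebra is unimodular with nilradical $\mathbb R^4$, so $\Lambda=2$. It is of real type exactly when $\delta\ne0$.

Every inner product has an orthonormal basis consisting of a basis of $\mathbb R^4$ and vectors
$$Y_2\equiv b\eta,\qquad Y_1\equiv a\xi+c\eta\pmod{\mathbb R^4},\qquad a,b>0.$$
In such a basis the bracket is given by
$$A_1=h(a\Xi+c\Theta_\delta)h^{-1},\qquad A_2=b\,h\Theta_\delta h^{-1},\qquad v=[Y_1,Y_2]\in\mathbb R^4,$$
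with $h\in\mathrm{GL}_4(\mathbb R)$. All such data occur. Indeed, adding $w_i\in\mathbb R^4$ to $Y_i$ changes $v$ by $A_1w_2-A_2w_1$, which is arbitrary because $\Xi$ is invertible.

The matrix $U_0=\Xi+\Theta_0$ has distinct eigenvalues. So its conjugacy class $\mathcal O$ is closed, and $\Xi,\Theta_\delta$ are polynomials in $U_0$. The data therefore depend on $h$ only through $U=hU_0h^{-1}$. Let
$$\mathcal X=\{(U,a,b,c,v):U\in\mathcal O,\ a,b>0\}/\mathbb R_{>0},$$
where $\mathbb R_{>0}$ scales $(a,b,c,v)$.

The functional $F$ on $\mathfrak s_\delta$ defines a function $F_\delta$ on $\mathcal X$, jointly continuous in $\delta$ and the point. By Gram–Schmidt, a continuous deformation of a metric gives a continuous deformation of any point representing it. In particular, local maxima of $F_\delta$ give local maxima of $F$.

Put $\sigma=-\mathrm{scal}$, $u=\frac12|v|^2$ and $\rho=-\sum_i\langle\mathrm{Ric}\,Y_i,Y_i\rangle$. Here $\mathrm{Ric}=R$, and (4), (6) give
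$$\begin{gathered}\sigma=|A_1^s|^2+|A_2^s|^2+u,\qquad\rho=\sigma+u,\qquad R_{\mathfrak n}=\tfrac12C+\tfrac12vv^t,\\ \langle\mathrm{Ric}\,Y_1,Y_1\rangle=-\sigma+|A_2^s|^2,\qquad|\mathrm{Ric}|^2\ge\tfrac12\rho^2+|R_{\mathfrak n}|^2.\end{gathered}\tag{10}$$
These formulas hold for the metric Lie algebra defined by any commuting traceless $A_1,A_2$ and any $v$, with $\mathfrak n$ standing for $\mathbb R^4$. If $v=0$, then $0\oplus I_4$ is a symmetric derivation, so $\mathrm{Ric}$ is block diagonal.

**Lemma 8.** *For all sufficiently small $\varepsilon>0$, we have $\sup F_0>3/2$.*

*Proof.* First let $\varepsilon=0$, and consider
$$A_1=\Xi/\sqrt8,\qquad A_2=e_{12}+e_{23}-b^2e_{21},\qquad v=0.$$
For $b>0$, the matrix $A_2$ is conjugate to $b\Theta_0$ by some $h\in\mathrm{GL}_3(\mathbb R)\times\{1\}$, and $h$ commutes with $\Xi$. So these data define a metric on $\mathfrak s_0$.

At $b=0$ the Ricci operator is $\operatorname{diag}(-\frac32,-1)\oplus\frac12\operatorname{diag}(1,0,-1,0)$, which gives $F=5/3$. Fix $b>0$ so small that $F>3/2$. Keeping $h,a,b,c,v$ fixed, this inequality persists for small $\varepsilon>0$. $\square$

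Fix such an $\varepsilon>0$ from now on.

**Lemma 9.** *The set $\mathcal K=\{F_0\ge3/2\}\subset\mathcal X$ is compact.*

*Proof.* Take a sequence in $\mathcal K$, scaled so that $\sigma=1$. Then $|\mathrm{Ric}|^2\le2/3$. By (10), the quantities $A_1^s$, $A_2^s$, $v$ and $C$ are bounded.

*Step 1: $A_1$ and $A_2$ are bounded.* Use an orthonormal basis adapted to the flag $h\mathbb R^2\subset h\mathbb R^3\subset\mathbb R^4$. Both matrices are then block upper triangular with blocks of sizes $2,1,1$, and the last two rows of $A_2$ vanish. Since $A_i^s$ is bounded,
$$A_i=\alpha_i\Theta_0+O(1)\qquad\text{with }\alpha_i\in\mathbb R.$$
By Lemma 5(b), $|C|^2=\sum_{i,j}|[A_j^t,A_i]|^2$. So $[A_i,A_2^s]=\frac12[A_i,A_2^t]$ is bounded.

Suppose that some $|\alpha_i|\to\infty$ along a subsequence. Then $[\Theta_0,A_2^s]\to0$. The matrix $A_2^s$ is symmetric and traceless, and its lower right $2\times2$ block is zero. The map $[\Theta_0,\cdot]$ is injective on the space of such matrices, so $A_2^s\to0$. By (10), $\langle\mathrm{Ric}\,Y_1,Y_1\rangle\to-1$. This contradicts $|\mathrm{Ric}|^2\le2/3$.

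Pass to a subsequence along which $(A_1,A_2,v)$ converges. The numbers $a,b,c$ are bounded by the spectral radii of $A_1,A_2$, so we may assume that they converge too. Denote the limits by the same letters. The limit still satisfies $\sigma=1$ and $|\mathrm{Ric}|^2\le2/3$.

*Step 2: $a>0$ in the limit.* Otherwise $Q(A_1)=Q(A_2)=0$. The matrix $W$ of Lemma 5(c) has eigenvalues $\pm\frac32,\pm\frac12$, so
$$\sqrt5\,|R_{\mathfrak n}|\ge\operatorname{tr}R_{\mathfrak n}W\ge(1-u)-\tfrac32u.$$
Using $y^2\ge2y-1$, we obtain $5|R_{\mathfrak n}|^2\ge1-5u$. Then (10) gives
$$|\mathrm{Ric}|^2\ge\tfrac12(1+u)^2+\tfrac15-u\ge\tfrac7{10}>\tfrac23,$$
a contradiction.

*Step 3: $b>0$ in the limit.* Otherwise $A_2$ is nilpotent. The eigenvalues of $A_1$ are $a\pm ic$, $a(1+\varepsilon)$ and $-a(3+\varepsilon)$. The last two are simple because $a,\varepsilon>0$.

Since $A_2$ commutes with $A_1$, it kills these two eigenlines and preserves the complementary invariant plane. So $A_2$ has rank at most one. The nilradical of the limit algebra is $\mathbb RY_2\oplus\mathbb R^4$. It is either abelian, with $q=0$, or the sum of $\mathbb R^2$ and the three-dimensional Heisenberg algebra, with $q=1/3$. The limit algebra is unimodular, so Theorem 2 gives $F\le4/3$, a contradiction.

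By Steps 2 and 3, $U=a^{-1}\big(A_1-\frac cbA_2\big)+b^{-1}A_2$ converges in the closed set $\mathcal O$. So the subsequence converges in $\mathcal K$. $\square$

### 5.2. Proof of (a) and (b)

By Lemmas 8 and 9, $F_0$ attains its supremum $f_0>3/2$. By Theorem 3, $f_0<2$.

Put $f_\delta=\max_{\mathcal K}F_\delta$. Since $F_\delta\to F_0$ uniformly on $\mathcal K$, for all small $|\delta|$ we have
$$f_\delta<2,\qquad F_\delta<f_\delta\ \text{ on }\{F_0=3/2\}.\tag{11}$$
Fix such a $\delta$, possibly zero. Let $g$ be a metric on $\mathfrak s_\delta$ represented by a point of $\mathcal K$ where $F_\delta=f_\delta$. By (11), this point lies in the open set $\{F_0>3/2\}$. So $g$ is a local maximum. For $\delta=0$, these metrics are exactly the global maxima.

We claim that $g$ is not a Ricci soliton. The monotone quantity used below is modelled on the Lyapunov function of [BL1].

Suppose that $g$ is a Ricci soliton. By uniqueness of the Ricci flow with bounded curvature [CZ], the left-invariant Ricci flow $g(t)$ is self-similar. Hence $F(g(t))=f_\delta$ for all $t$. The scalar curvature equation gives
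$$\sigma'=-2|\mathrm{Ric}|^2=-2\sigma^2/f_\delta.$$
So the soliton is expanding, the flow exists for all $t\ge0$, and $\int_0^\infty\sigma\,dt=\infty$.

By (11), the corresponding path in $\mathcal X$ cannot meet $\{F_0=3/2\}$, so it stays in $\mathcal K$. The scale-invariant continuous function $\phi=\log(\sigma/(ab))$ is therefore bounded along the flow.

Now $ab$ is the norm of the fixed two-form $\xi^*\wedge\eta^*$, where $\xi^*,\eta^*$ annihilate $\mathbb R^4$. Hence $(\log ab)'=-\rho$. Since $\rho\le\sqrt2\,|\mathrm{Ric}|$,
$$\phi'=\rho-\frac{2\sigma}{f_\delta}\le-\left(\frac2{f_\delta}-\sqrt{\frac2{f_\delta}}\right)\sigma.$$
The coefficient in parentheses is positive because $f_\delta<2$. So $\phi\to-\infty$, a contradiction. This proves the claim, and $\delta=0$ gives (a).

For $\delta\ne0$, take $h=I$ and $v=0$, and choose $a,b,c$ so that $A_1^s,A_2^s$ are orthonormal. Then $\mathrm{Ric}=-I+(0\oplus I_4)$, so $\mathfrak s_\delta$ admits a solvsoliton. This proves (b). $\square$

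### 5.3. Proof of (c)

For a traceless matrix $A$, give $\mathbb R\ltimes_A\mathbb R^4$ the left-invariant metric $dz^2+|e^{-zA}dx|^2$. By (4) and (6),
$$F(A)=\frac{4|A^s|^4}{4|A^s|^4+|[A,A^t]|^2}.$$
Up to scaling and isometry, the left-invariant metrics on this group correspond to the conjugates of $A$, and nearby metrics correspond to nearby conjugates.

Take $A_0=e_{12}\oplus3J$, where both blocks are $2\times2$. Since $e^{-3zJ}$ is orthogonal, the metric is the same as for $e_{12}\oplus0$. It is the product of the Heisenberg nilsoliton with a flat plane. So it is a Ricci soliton, and $F(A_0)=1/3$.

The matrix $A_0$ is conjugate to $ke_{12}\oplus(ke_{12}-9k^{-1}e_{21})$ for every $k>0$. As $k\to\infty$, the value of $F$ tends to $F(e_{12}\oplus e_{12})=1/2$. So $A_0$ is not a global maximum.

Now let $A$ be a conjugate of $A_0$ close to $A_0$. In a suitable orthonormal basis adapted to $\ker A\subset\ker A^2$,
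$$A=\begin{pmatrix}ye_{12}&X\\0&\kappa J+V\end{pmatrix}.$$
Here $(y,\kappa)$ is close to $(1,3)$, the matrix $V$ is symmetric and traceless, and $\omega=(|X|^2+|V|^2)^{1/2}$ is small. We have $2|A^s|^2=y^2+|X|^2+2|V|^2$.

The upper left, upper right and lower right blocks of $[A,A^t]$ are
$$y^2\operatorname{diag}(1,-1)+XX^t,\qquad X(V-\kappa J)-ye_{21}X,\qquad4\kappa JV-X^tX.$$
Therefore
$$|[A,A^t]|^2\ge2y^4-2y^2|X|^2+2(\kappa-y)^2|X|^2+16\kappa^2|V|^2-O(\omega^3),$$
and so
$$|[A,A^t]|^2-8|A^s|^4\ge\big(2(\kappa-y)^2-6y^2\big)|X|^2+\big(16\kappa^2-8y^2\big)|V|^2-O(\omega^3).$$
At $(y,\kappa)=(1,3)$ the two coefficients are $2$ and $136$. So the left side is nonnegative for $A$ near $A_0$, which means that $F(A)\le1/3$. Hence $A_0$ is a local maximum. $\square$
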